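\documentclass{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\ra}{\rightarrow}
\newcommand{\Ra}{\Rightarrow}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The $L^p$-cutoffs for Markov chains with given initial distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Hsu and Sheu characterized the $L^2$-cutoff of reversible Markov chains with given initial distributions by a product condition. We obtain such a characterization in $L^p$ for every $1<p<\infty$, with a spectral formula for the cutoff time and a bound on the window which contains theirs when $p=2$. The partial sums of the eigenfunction expansion are replaced by its Mittag-Leffler means. Some replacement is unavoidable: for each $p\ne2$, the criterion based on partial sums is neither necessary nor sufficient, and we determine all continuous summation weights that work for every $p$. Normal chains and chains with a sector condition are also treated.
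\end{abstract}

\maketitle

\section{Introduction}

Let $(\mu,\mathcal S,L,\pi)$ denote an irreducible continuous time Markov chain on a finite set $\mathcal S$, with initial distribution $\mu$, generator $L$ and stationary distribution $\pi$. Put $H_t=e^{tL}$. For $1<p\le\infty$, the $L^p$-distance and the $L^p$-mixing time are
\[
 d_p(t)=\|\mu H_t/\pi-1\|_{L^p(\pi)},\qquad T_p(\epsilon)=\min\{t\ge0\,|\,d_p(t)\le\epsilon\}.
\]
When $L$ is reversible, let $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $-L$ and $\phi_0=\mathbf 1,\phi_1,\dots$ be corresponding real $L^2(\pi)$-orthonormal eigenvectors. Then
\begin{equation}\label{eq-exp}
 \mu H_t/\pi-1=\sum_{i\ge1}e^{-t\lambda_i}\mu(\phi_i)\phi_i.
\end{equation}

For a family $\mathcal F=(\mu_n,\mathcal S_n,L_n,\pi_n)_{n=1}^\infty$, all these quantities carry an extra index $n$. The family has an \emph{$L^p$-cutoff} if there are $t_n>0$ such that $d_{n,p}(at_n)$ tends to $0$ for $a>1$ and to $\infty$ for $0<a<1$. This forces $\|\mu_n/\pi_n\|_{L^p(\pi_n)}\ra\infty$. Under the latter condition, the monotonicity of $d_{n,p}$ shows that a cutoff is equivalent to
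\begin{equation}\label{eq-ratio}
 T_{n,p}(\epsilon)/T_{n,p}(\delta)\ra1,\quad\forall\epsilon,\delta>0,
\end{equation}
and that $t_n=T_{n,p}(\epsilon)$ is then a cutoff time. The family has an \emph{$L^p$-pre-cutoff} if $\liminf_nd_{n,p}(t_n)>0$ and $d_{n,p}(Bt_n)\ra0$ for some $t_n>0$ and $B>1$.

Peres suggested that a cutoff should occur exactly when the product of the mixing time and the spectral gap diverges. For reversible chains and $p>1$, Chen and Saloff-Coste \cite{CS08} proved this for the distance maximized over initial states; see Wang and Choi \cite{WC} for other divergences. From a given initial distribution, the condition is no longer necessary, since $\mu$ may put almost no weight on the slowest modes. For $p=2$, that problem was solved in \cite{CS10}. Chen, Hsu and Sheu \cite[Theorem 1.1]{CHS} then reduced the answer to a single product condition. With
\[
 j_n(c)=\min\Big\{j\ge1\,\Big|\,\sum_{i=1}^j|\mu_n(\phi_{n,i})|^2>c\Big\},
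\]
they showed that a reversible family with $\|\mu_n/\pi_n\|_{L^2(\pi_n)}\ra\infty$ has an $L^2$-cutoff if and only if, for some $\delta>0$,
\begin{equation}\label{eq-chs}
 T_{n,2}(\delta)\lambda_{n,j_n(c)}\ra\infty,\quad\forall c>0.
\end{equation}
They also gave an equivalent condition involving only spectral data, a formula for the cutoff time and the bound $O(1/\lambda_{n,j_n(c)})$ on the window. Related results are due to Barrera and Ycart \cite{BY} for windows of sums of exponentials, and to Choi and Patie \cite{CP} for the $L^2$-cutoff of chains similar to reversible ones. In total variation, given initial distributions are studied through hitting times by Hermon \cite{He}, and Pedrotti and Salez \cite{PS} recently found a sufficient condition based on local Poincar\'e constants.

The proofs in \cite{CS10,CHS} rely on Parseval's identity, which makes $d_2^2$ the Laplace transform of a positive measure. This structure is absent for $p\ne2$, and we know of no earlier necessary and sufficient criterion in that case. Our main result supplies one.

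\begin{thm}\label{t-main}
Let $1<p<\infty$ and let $\mathcal F$ be a family of irreducible and reversible continuous time finite Markov chains with $\|\mu_n/\pi_n\|_{L^p(\pi_n)}\ra\infty$. For $\lambda>0$ and $c>0$, set
\begin{equation}\label{eq-V}
 V_n(\lambda)=\bigg\|\sum_{i\ge1}\frac{\mu_n(\phi_{n,i})\,\phi_{n,i}}{\Gamma(1+\lambda_{n,i}/\lambda)}\bigg\|_{L^p(\pi_n)},
 \qquad \lambda_n(c)=\inf\{\lambda>0\,|\,V_n(\lambda)>c\},
\end{equation}
and
\begin{equation}\label{eq-tau}
 \tau_n(c)=\sup_{\lambda\ge\lambda_n(c)}\frac{\log\big(1+\log(1+V_n(\lambda))\big)}{\lambda}.
\end{equation}
The following are equivalent.
\begin{itemize}
\item[(1)] $\mathcal F$ has an $L^p$-cutoff.
\item[(2)] $\mathcal F$ has an $L^p$-pre-cutoff.
\item[(3)] There is $\delta>0$ such that $T_{n,p}(\delta)\lambda_n(c)\ra\infty$ for all $c>0$.
\item[(4)] $\tau_n(c)\lambda_n(c)\ra\infty$ for all $c>0$.
\end{itemize}
When they hold, $\tau_n(c)$ is a cutoff time and, for all $\epsilon,\delta,c>0$,
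\begin{align}
 |T_{n,p}(\epsilon)-\tau_n(c)|&=O\big(1/\lambda_n(c)\big),\label{eq-time}\\
 |T_{n,p}(\epsilon)-T_{n,p}(\delta)|&=O\big(e^{-\kappa\tau_n(c)\lambda_n(c)}/\lambda_n(c)\big),\label{eq-window}
\end{align}
where $\kappa=\frac2\pi\arccos|1-2/p|$.
\end{thm}

The sum in (\ref{eq-V}) is a Mittag-Leffler mean, in the sense of classical summability theory \cite{Ha}, of the expansion of $\mu_n/\pi_n-1$. The number $\lambda_n(c)$ need not be an eigenvalue. For a two-state chain with $\lambda_1=1$ and $d_p(0)=e^N$, it is asymptotic to $(\log N)/N$. Thus, when $p=2$, the formula of \cite{CHS} may locate the cutoff more accurately than (\ref{eq-time}) does. On the other hand, (\ref{eq-window}) at $p=2$ always implies the window bound of \cite{CHS} and can be of smaller order; see Remark \ref{r-p2}. We do not know whether the exponent $\kappa$ is optimal for $p\ne2$.

A more literal extension of (\ref{eq-chs}) would use the $L^p$-norms of partial sums. To compare all such choices, call $\psi:(0,\infty)\ra\mathbb R$ a \emph{weight} if it is bounded, has finitely many discontinuities and satisfies $\psi(0+)=1$. Define $V_n^\psi$ and $\lambda_n^\psi(c)$ by (\ref{eq-V}), with $\psi(x)$ in place of $1/\Gamma(1+x)$, and consider the condition
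\begin{equation}\label{eq-P}
 \text{there is $\delta>0$ such that }T_{n,p}(\delta)\lambda_n^\psi(c)\ra\infty\text{ for all }c>0.
\end{equation}
For $p=2$ and $\psi=\mathbf 1_{(0,1]}$, this is (\ref{eq-chs}). Let $\Sigma_\varphi=\{z\ne0:|\arg z|<\varphi\}$. We write $\mathcal H(\varphi)$ for the class of weights having a holomorphic extension to $\Sigma_\varphi$ with $\sup_{z\in\Sigma_\varphi}e^{B|z|}|\psi(z)|<\infty$ for every $B>0$.

\begin{thm}\label{t-weight}
Let $1<p<\infty$, let $\varphi_p=\arcsin|1-2/p|$ and let $\psi$ be a weight. All families below are as in Theorem \ref{t-main}.
\begin{itemize}
\item[(1)] If $\psi\in\mathcal H(\varphi)$ for some $\varphi\in(\varphi_p,\pi/2)$, then \eqref{eq-P} is equivalent to the $L^p$-cutoff for every family.
\item[(2)] Let $p\ne2$. If every family with an $L^p$-cutoff satisfies \eqref{eq-P}, then $\psi$ agrees almost everywhere with a member of $\mathcal H(\varphi_p)$.
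\item[(3)] Let $p\ne2$. If $\psi$ has bounded support, then some family satisfies \eqref{eq-P} and has no $L^p$-cutoff.
\end{itemize}
\end{thm}

By (2) and (3), the criterion based on partial sums fails in both directions for each $p\ne2$. By (1) and (2), the weight $e^{-x^\alpha}$ gives a correct criterion for such $p$ exactly when $1<\alpha<\pi/(2\varphi_p)$. Likewise, a continuous weight gives a correct criterion for all $p\in(1,\infty)$ if and only if it belongs to $\mathcal H(\varphi)$ for all $\varphi<\pi/2$.

Section \ref{s-semi} develops the theory for analytic contraction semigroups. Section \ref{s-mc} applies it to reversible chains and to chains with a sector condition. It also compares normal chains with their symmetrizations, and gives a condition under which $\lambda_{n,j_n(c)}$ still governs the $L^p$-cutoff. Section \ref{s-prod} uses product chains to prove parts (2) and (3) of Theorem \ref{t-weight}, and to show that Theorem \ref{t-main} extends neither to $p=\infty$ nor to all non-reversible chains. Three technical proofs are placed in the appendices.

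\section{Cutoffs of analytic semigroups}\label{s-semi}

Throughout this section, $\theta\in(0,\pi/2]$ is fixed, $\kappa=2\theta/\pi$ and $b=e^{\pi\cot\theta}\ge1$.

\begin{defn}
A \emph{$\theta$-system} $(X,A,f)$ consists of a finite dimensional complex normed space $X$, a vector $f\in X$ and an operator $A$ on $X$ whose eigenvalues have positive real parts and which satisfies
\[
 \|e^{-zA}\|\le1,\quad\forall z\in\overline{\Sigma_\theta}.
\]
Let $G_s$ be the value at $A$ of the entire function $z\mapsto1/\Gamma(1+sz)$. Set
\[
 d(t)=\|e^{-tA}f\|,\quad T(\epsilon)=\min\{t\ge0\,|\,d(t)\le\epsilon\},\quad V(\lambda)=\|G_{1/\lambda}f\|,
\]
and define $\lambda(c)$ and $\tau(c)$ from $V$ as in (\ref{eq-V})--(\ref{eq-tau}).
\end{defn}

The function $d$ is continuous, non-increasing and vanishes at infinity. Cutoffs and pre-cutoffs of a sequence of $\theta$-systems are defined as in the introduction.

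\begin{thm}\label{t-semi}
Let $(X_n,A_n,f_n)_{n=1}^\infty$ be $\theta$-systems with $\|f_n\|\ra\infty$. Then all conclusions of Theorem \ref{t-main} hold for $d_n,T_n,\lambda_n(c),\tau_n(c)$, with $\kappa=2\theta/\pi$.
\end{thm}

The proof passes from $d$ to $V$ by Hankel's integral for $1/\Gamma$ and returns by Euler's integral for $\Gamma$. It requires three lemmas and a proposition about a single $\theta$-system. The scalar integral formulas used below converge locally uniformly in $\Re z>0$, so $A$ may be substituted for $z$.

\begin{lem}\label{l-hankel}
For $s>0$ and $u\ge0$, one has $\|e^{usA}G_s\|\le2\exp(be^u)$. Consequently,
\begin{equation}\label{eq-Vd}
 V(\lambda)\le2\exp(be^{t\lambda})\,d(t),\quad\forall\lambda>0,\ t\ge0.
\end{equation}
\end{lem}

\begin{proof}
Let $R=be^u$, and let $\mathcal C$ be the Hankel contour formed by the circle $|w|=R$ and the two sides of the cut $(-\infty,-R]$. From $1/\Gamma(1+z)=\frac1{2\pi i}\int_{\mathcal C}e^ww^{-1-z}dw$, we get
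\[
 e^{usA}G_s=\frac1{2\pi i}\int_{\mathcal C}e^w\,e^{-s(\log w-u)A}\,\frac{dw}w.
\]
On $\mathcal C$, the number $\log w-u$ has real part at least $\pi\cot\theta$ and imaginary part in $[-\pi,\pi]$. It therefore lies in $\overline{\Sigma_\theta}$, and
\[
 \|e^{usA}G_s\|\le e^R+\frac1\pi\int_R^\infty e^{-x}\frac{dx}x\le2e^R.
\]
For (\ref{eq-Vd}), take $s=1/\lambda$ and $u=t\lambda$, and apply this operator to $e^{-tA}f$.
\end{proof}

Taking $t=1/\lambda$ in (\ref{eq-Vd}) gives $V(0+)=0$. Moreover, $V$ is continuous and tends to $\|f\|$ at infinity. Hence, for $0<c<\|f\|$, both $\lambda(c)$ and $\tau(c)$ are positive and finite, and $V(\lambda(c))=c$.

The next lemma replaces the log-convexity of Laplace transforms. Interpolation inequalities of this kind go back to Krein and Prozorovskaya \cite{KP}.

\begin{lem}\label{l-three}
For $h\in X$, $r>0$ and $0<v<1$,
\[
 \|e^{-2rv^\kappa A}h\|\le\|h\|^{1-v}\|e^{-rA}h\|^v.
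\]
In particular, along a sequence of $\theta$-systems, if $\|h_n\|$ is bounded and $\|e^{-r_nA_n}h_n\|\ra0$, then $\|e^{-ar_nA_n}h_n\|\ra0$ for every $a>0$.
\end{lem}

\begin{proof}
On the strip $0\le\Re\zeta\le1$, one has $\Re\sin(\pi\zeta/2)\ge0$. So the function
\[
 F(\zeta)=\exp\big(-r[\sin(\pi\zeta/2)]^\kappa A\big)h
\]
is continuous, holomorphic in the interior and bounded by $\|h\|$. On $\Re\zeta=1$, the sine is real and at least $1$, so $\|F(\zeta)\|\le\|e^{-rA}h\|$ there. Apply the three lines theorem at $\zeta=v$ and note that $[\sin(\pi v/2)]^\kappa\le2v^\kappa$. For the last assertion, fix $v$ with $2v^\kappa\le a$.
\end{proof}

The definition of $\tau(c)$ enters through a bound on the semigroup at negative times, which is proved in Appendix \ref{a-back}.

\begin{lem}\label{l-back}
Let $0<c<\|f\|$, $s=1/\lambda(c)$ and $b_1=b+2+1/\sin\theta$. Then
\[
 \|e^{usA}G_sf\|\le\exp\big(b_1e^{u+2+\tau(c)/s}\big),\quad\forall u\ge0.
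\]
\end{lem}

\begin{prop}\label{p-key}
Let $0<c<\|f\|$, $s=1/\lambda(c)$ and $C_0=2+\log(2b_1)$.
\begin{itemize}
\item[(1)] For each $t\ge0$, there is a decomposition $e^{-tA}f=g_t+h_t$ such that
\begin{equation}\label{eq-gt}
 \|g_t\|\le c,\qquad\|g_t\|\le\|e^{-tA/2}G_sf\|+c\exp(-e^{t/(2s)}),
\end{equation}
and, whenever $r\ge0$ and $t+r\ge\tau(c)+C_0s$,
\begin{equation}\label{eq-ht}
 \|e^{-rA}h_t\|\le(c+2)\exp(-e^{t/s}/2).
\end{equation}
\item[(2)] There are positive constants $C_1=C_1(\theta,\epsilon)$ and $C_2=C_2(\theta,\epsilon,c)$ such that
\begin{align}
 \tau(c)&\le T(\epsilon)+C_1/\lambda(c),\quad\forall\epsilon>0,\label{eq-lower}\\
 T(\epsilon)&\le\tau(c)+C_2/\lambda(c),\quad\forall\epsilon>c.\label{eq-upper}
\end{align}
\end{itemize}
\end{prop}

\begin{proof}
Since $\Gamma(1+sz)=\int_0^\infty e^{-x}x^{sz}dx$, we have
\[
 e^{-tA}f=\int_0^\infty e^{-x}\,e^{-(t-s\log x)A}G_sf\,dx.
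\]
Let $g_t$ and $h_t$ be the integrals over $(0,e^{t/s}]$ and $(e^{t/s},\infty)$. The time $t-s\log x$ is non-negative on the first interval, and it is at least $t/2$ when $x\le e^{t/(2s)}$. As $\|G_sf\|=c$, this gives (\ref{eq-gt}).

The integrand for $e^{-rA}h_t$ is $e^{-x}e^{usA}G_sf$ with $u=\log x-(t+r)/s$. If $u\le0$, then $\|e^{usA}G_sf\|\le c$. If $u\ge0$, then Lemma \ref{l-back} bounds this norm by $\exp(b_1xe^{2-C_0})=e^{x/2}$. Integrating $e^{-x}(c+e^{x/2})$ over $(e^{t/s},\infty)$ yields (\ref{eq-ht}).

By (\ref{eq-Vd}) with $t=T(\epsilon)$,
\[
 1+\log(1+V(\lambda))\le\big(1+b+\log(1+2\epsilon)\big)e^{T(\epsilon)\lambda}.
\]
Taking logarithms and dividing by $\lambda\ge\lambda(c)$ proves (\ref{eq-lower}). Finally, part (1) with $r=0$ gives $d(\tau(c)+Cs)\le c+(c+2)\exp(-e^C/2)$ for all $C\ge C_0$. This proves (\ref{eq-upper}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-semi}]
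The implication (1)$\Ra$(2) is immediate. Assume (2), and choose $t_n,B,\delta$ with $\liminf_nd_n(t_n)>\delta>0$ and $d_n(Bt_n)\ra0$. Then $T_n(\delta)\ge t_n$ for large $n$. For any fixed $u>0$, (\ref{eq-Vd}) gives
\[
 \sup_{\lambda\le u/t_n}V_n(\lambda)\le2\exp(be^{Bu})\,d_n(Bt_n)\ra0.
\]
Thus $t_n\lambda_n(c)\ge u$ for large $n$, and (3) follows.

Assume (3). Given $\epsilon>0$, choose $c<\min\{\epsilon,\delta\}$. By (\ref{eq-lower}) and (\ref{eq-upper}),
\[
 |T_n(\epsilon)-T_n(\delta)|=O(1/\lambda_n(c))=o(T_n(\delta)).
\]
This proves (1) and shows that (3) holds for every $\delta$. Using (\ref{eq-upper}) with $\epsilon=c+1$, we then obtain (4). The implication (4)$\Ra$(3) follows from (\ref{eq-lower}).

Suppose now that there is a cutoff. Fix $c,\delta>0$ and $\epsilon>\max\{c,\delta\}$. Dropping the index $n$, put
\[
 s=1/\lambda(c),\quad t=T(\epsilon),\quad r=(C_0+C_1)s,
\]
and write $e^{-tA}f=g_t+h_t$ as in Proposition \ref{p-key}. We have $t/s\ra\infty$. Also, $\|G_sf\|=c$ and, by Lemma \ref{l-hankel}, $\|e^{-2tA}G_sf\|\le2e^bd(2t)\ra0$. Lemma \ref{l-three} gives $\|e^{-tA/2}G_sf\|\ra0$, so $\|g_t\|\ra0$ by (\ref{eq-gt}).

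Next, $\|h_t\|\le\epsilon+c$, and (\ref{eq-ht}) applies because of (\ref{eq-lower}). Choose $K$ with $(\epsilon+c+2)e^{-K/2}<\delta$ and set $v=Ke^{-t/s}$. For large $n$, Lemma \ref{l-three} yields
\[
 d(t+2rv^\kappa)\le\|g_t\|+(\epsilon+c+2)e^{-K/2}\le\delta.
\]
Using (\ref{eq-lower}) once more, we conclude that
\[
 0\le T(\delta)-T(\epsilon)\le2rK^\kappa e^{-\kappa t/s}=O\big(se^{-\kappa\tau(c)/s}\big).
\]
Any two levels can be compared with a third, sufficiently large one, so (\ref{eq-window}) holds in general. For $\epsilon>c$, (\ref{eq-time}) is given by (\ref{eq-lower})--(\ref{eq-upper}), and (\ref{eq-window}) extends it to all $\epsilon$. Together with (4), it shows that $\tau_n(c)/T_n(\epsilon)\ra1$.
\end{proof}

\section{Cutoffs of Markov chains}\label{s-mc}

Given a chain $(\mu,\mathcal S,L,\pi)$, let $X$ be the space of complex functions of $\pi$-mean zero, with the norm $\|\cdot\|_p$ of $L^p(\pi)$. Let $A=-L^*$, where $L^*$ is the adjoint of $L$ in $L^2(\pi)$, and let $f=\mu/\pi-1$. Then $d_p(t)=\|e^{-tA}f\|_p$. By irreducibility, the eigenvalues of $A$ on $X$ have positive real parts.

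\subsection{$L^p$-cutoffs for reversible Markov chains}

We use two known facts, valid for every reversible chain and $1<p<\infty$. The first is due to Liskevich and Perelmuter \cite[Corollary 3.2]{LP}:
\begin{equation}\label{eq-LP}
 \|e^{-zA}\|_{p\ra p}\le1\quad\text{for }|\arg z|\le\arccos|1-2/p|.
\end{equation}
The second is contained in the multiplier theorem of Carbonaro and Dragi\v cevi\'c \cite[Theorem 1]{CD}. If $\varphi_p<\varphi<\pi/2$ and $m$ is bounded and holomorphic on $\Sigma_\varphi$, then
\begin{equation}\label{eq-CD}
 \|m(A)g\|_p\le C(p,\varphi)\sup_{\Sigma_\varphi}|m|\;\|g\|_p,\quad\forall g\in X,
\end{equation}
with a constant independent of the chain.

\begin{proof}[Proof of Theorem \ref{t-main}]
By (\ref{eq-LP}), the chains in $\mathcal F$ define $\theta$-systems with $\theta=\arccos|1-2/p|$. By (\ref{eq-exp}), their functions $V$ are those in (\ref{eq-V}). Apply Theorem \ref{t-semi}.
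\end{proof}

\begin{rem}\label{r-p2}
Let $p=2$, so that $\kappa=1$, and write $T=T_{n,2}(\epsilon)$. Recall that $\Gamma(1+x)\ge\max\{1/2,(x/e)^x\}$ for $x>0$. Hence
\[
 1/\Gamma(1+\lambda_{n,i}/\lambda)\le e^{-T\lambda_{n,i}}\quad\text{whenever }\lambda_{n,i}\ge\lambda e^{T\lambda+1}.
\]
If $\lambda e^{T\lambda+1}\le\lambda_{n,j_n(c)}$, Parseval's identity therefore gives $V_n(\lambda)^2\le4c+\epsilon^2$. For $c'=2\sqrt c+\epsilon$, it follows that
\[
 \lambda_n(c')e^{T\lambda_n(c')+1}>\lambda_{n,j_n(c)}.
\]
So (\ref{eq-time}) and (\ref{eq-window}) imply the window bound $O(1/\lambda_{n,j_n(c)})$ of \cite{CHS}.

The improvement can be strict. Take the product of two two-state chains with $L^2$-distances $ne^{-t}$ and $e^{n^2(n-t)}$. Here $T\sim n$, and $\lambda_{n,j_n(c)}=1$ for every $c$ and large $n$. If $\lambda e^{T\lambda+1}\le n^2$, then $\lambda=O(n^{-1}\log n)$ and $V_n(\lambda)\le n/\Gamma(1+1/\lambda)+\epsilon<2\epsilon$ for large $n$. Thus (\ref{eq-window}) gives a window $O(n^{-2})$ in place of $O(1)$.
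\end{rem}

\begin{proof}[Proof of Theorem \ref{t-weight}(1)]
Fix $\varphi'\in(\varphi_p,\varphi)$ and, for $u>0$, set
\[
 M(u)=C(p,\varphi')\sup_{\Sigma_{\varphi'}}|e^{uz}\psi(z)|,\qquad
 \eta(u)=C(p,\varphi')\sup_{\Sigma_{\varphi'}}|e^{-uz}(1-\psi(z))|.
\]
Then $M(u)<\infty$. Vitali's theorem, applied to the dilates of $\psi$, shows that $\psi(z)\ra1$ as $z\ra0$ in $\Sigma_{\varphi'}$. Hence $\eta(u)\ra0$ as $u\ra\infty$. By (\ref{eq-CD}) and the splitting $f=\psi(A/\lambda)f+(I-\psi(A/\lambda))f$,
\begin{equation}\label{eq-two}
 V^\psi(\lambda)\le M(u)\,d_p(u/\lambda),\qquad d_p(t+u/\lambda)\le V^\psi(\lambda)+\eta(u)\,d_p(t).
\end{equation}

If there is a cutoff, the first inequality shows that $V_n^\psi\ra0$ uniformly on $(0,u/(2T_{n,p}(1))]$ for each $u$. This gives (\ref{eq-P}). Conversely, assume (\ref{eq-P}) and let $0<\epsilon'<\epsilon$. Choose $u$ with $\eta(u)\epsilon\le\epsilon'/2$. The second inequality in (\ref{eq-two}), with $t=T_{n,p}(\epsilon)$ and $\lambda=\lambda_n^\psi(\epsilon'/2)/2$, gives
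\[
 0\le T_{n,p}(\epsilon')-T_{n,p}(\epsilon)\le2u/\lambda_n^\psi(\epsilon'/2)=o(T_{n,p}(\delta)).
\]
This proves (\ref{eq-ratio}).
\end{proof}

\subsection{Chains with a sector condition}

Put $\vartheta=1-|1-2/p|$. We need Stein's interpolation theorem \cite[Chapter III]{St} in the following form. Let $F$ be a bounded continuous matrix function on $0\le\Re\zeta\le1$, holomorphic in the interior. Suppose that $F(\zeta)$ is a contraction on $L^1(\pi)$ and $L^\infty(\pi)$ for $\Re\zeta=0$, and on $L^2(\pi)$ for $\Re\zeta=1$. Then $F(\vartheta)$ is a contraction on $L^p(\pi)$.

\begin{thm}\label{t-sector}
In Theorem \ref{t-main}, reversibility may be replaced by the existence of $K\ge0$ such that
\[
 |\Im\langle L_ng,g\rangle_{\pi_n}|\le K\Re\langle-L_ng,g\rangle_{\pi_n}
\]
for all $n$ and all complex functions $g$. In this case, one takes
\[
 V_n(\lambda)=\big\|\Gamma(I-L_n^*/\lambda)^{-1}(\mu_n/\pi_n-1)\big\|_p,\qquad
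 \kappa=\vartheta\Big(1-\frac2\pi\arctan K\Big).
\]
\end{thm}

\begin{proof}
Let $\theta_2=\pi/2-\arctan K$. For $|\arg z|\le\theta_2$, one has $\Re\langle zAg,g\rangle_\pi\ge0$, so $e^{-zA}$ is a contraction on $L^2(\pi)$. Following \cite{St}, interpolate $F(\zeta)=\exp(-te^{i\gamma\zeta}A)$ for $t>0$ and $|\gamma|\le\theta_2$. This is a Markov operator preserving $\pi$ when $\Re\zeta=0$. We obtain a $\theta$-system with $\theta=\vartheta\theta_2$, and Theorem \ref{t-semi} applies.
\end{proof}

\subsection{Comparisons of $L^p$-cutoffs}

The first comparison concerns normal chains, for which no sector condition is needed. It covers, for instance, all irreducible random walks on finite abelian groups.

\begin{thm}\label{t-normal}
Let $1<p<\infty$. Let $\mathcal F$ be a family of irreducible chains with $L_nL_n^*=L_n^*L_n$ and $\|\mu_n/\pi_n\|_p\ra\infty$. Let $\overline{\mathcal F}$ be the reversible family with generators $(L_n+L_n^*)/2$ and the same initial distributions. Then $\mathcal F$ has an $L^p$-cutoff if and only if it has an $L^p$-pre-cutoff, and if and only if $\overline{\mathcal F}$ has an $L^p$-cutoff.
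\end{thm}

\begin{proof}
Let $S=(A+A^*)/2$, which commutes with $A$, and consider
\[
 F(\zeta)=\exp\big(-tA+t[1-\cos(\pi\zeta/2)]S\big).
\]
This is an $L^2$-contraction on the whole strip, because $\Re\cos(\pi\zeta/2)\ge0$ there. For $\Re\zeta=0$, the cosine is real and at least $1$, so $F(\zeta)$ is a Markov operator preserving $\pi$. With $\gamma=1-\cos(\pi\vartheta/2)>0$, interpolation and the identity $e^{-2tS}=e^{-tA^*}e^{-tA}$ give
\begin{equation}\label{eq-normal}
 \|e^{-2tS}g\|_p\le\|e^{-tA}g\|_p\le\|e^{-\gamma tS}g\|_p,\quad\forall g\in X,\ t\ge0.
\end{equation}
Hence the pre-cutoffs of $\mathcal F$ and $\overline{\mathcal F}$ are equivalent.

By Theorem \ref{t-main}, it remains to deduce a cutoff for $\mathcal F$ from one for $\overline{\mathcal F}$. Let $t_n=T_{n,p}(\epsilon)$ be the mixing time in $\mathcal F$ and let $h_n=e^{-t_nA_n}f_n$. By (\ref{eq-normal}), the corresponding mixing time in $\overline{\mathcal F}$ is at most $2t_n$. Therefore
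\[
 \|h_n\|_p\le\epsilon,\qquad\|e^{-4t_nS_n}h_n\|_p\le\|e^{-4t_nS_n}f_n\|_p\ra0.
\]
Lemma \ref{l-three} for $S_n$ and (\ref{eq-normal}) give $d_{n,p}((1+a)t_n)\le\|e^{-\gamma at_nS_n}h_n\|_p\ra0$ for all $a>0$. Since $\epsilon$ is arbitrary, (\ref{eq-ratio}) follows.
\end{proof}

The second comparison shows that the eigenvalue in (\ref{eq-chs}) still decides the $L^p$-cutoff when mixing in a stronger norm takes a comparable time. We set $\lambda_{n,j_n(c)}=\infty$ if $j_n(c)$ does not exist.

\begin{thm}\label{t-comp}
Let $p$ and $\mathcal F$ be as in Theorem \ref{t-main}. Suppose that $T_{n,r}(\epsilon)=O(T_{n,p}(\delta))$ for some $r>\max\{p,2\}$ and $\epsilon,\delta>0$. Then $\mathcal F$ has an $L^p$-cutoff if and only if $T_{n,p}(\delta)\lambda_{n,j_n(c)}\ra\infty$ for all $c>0$.
\end{thm}

\begin{proof}
Choose $B\ge2$ such that $t_n=BT_{n,p}(\delta)$ satisfies $d_{n,r}(t_n)\le\epsilon$ for large $n$. By H\"older's inequality, $d_{n,p}(2t_n)\ra0$ if and only if $d_{n,2}(2t_n)\ra0$. By (1)$\Leftrightarrow$(2) in Theorem \ref{t-main}, the former limit is equivalent to the $L^p$-cutoff. The latter is equivalent to the stated condition, since Parseval's identity gives
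\[
 ce^{-4t_n\lambda_{n,j_n(c)}}\le d_{n,2}(2t_n)^2\le c+\epsilon^2e^{-2t_n\lambda_{n,j_n(c)}}.\qedhere
\]
\end{proof}

\section{Product chains and optimality}\label{s-prod}

\subsection{Products with a two-state chain}

Let $1<p\le\infty$ and $t_0>0$. Consider a two-state chain with spectral gap $n$, started at one of its states. The stationary mass of that state can be chosen so that the $L^p$-distance equals $e_n(t)=e^{n(t_0-t)}$. Given a family $\mathcal F$, let $\mathcal F[t_0]$ be obtained by running this chain independently alongside the $n$th chain of $\mathcal F$. Quantities attached to $\mathcal F[t_0]$ carry a tilde.

\begin{lem}\label{l-prod}
One has
\[
 \max\{d_{n,p},e_n\}\le\widetilde d_{n,p}\le d_{n,p}+(1+d_{n,p})e_n.
\]
If $\mathcal F$ is reversible, then $\widetilde V_n^\psi(\lambda)\ge V_n^\psi(\lambda)$, with equality when $\psi$ vanishes on $[n/\lambda,\infty)$.
\end{lem}

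\begin{proof}
If $f$ and $f'$ are the centered densities of the two factors at a given time, that of the product is $f\otimes\mathbf 1+(1+f)\otimes f'$. This gives the upper bound. The second summand is a combination of eigenvectors which have mean zero in the second coordinate and eigenvalues at least $n$, when $\mathcal F$ is reversible. The remaining claims follow, because averaging over one coordinate is a contraction on $L^p$.
\end{proof}

In each of the next two examples, Lemma \ref{l-prod} shows that $\mathcal F[1/2]$ has a pre-cutoff but no cutoff, while its distance at time $0$ tends to infinity.

\begin{ex}[The case $p=\infty$]
Consider the birth and death chain on $\{0,\dots,n\}$ with birth rate $2n$ and death rate $n$. Put $g(x)=1-x/n$ and $\mu_n=(1+g-\pi_n(g))\pi_n$. Then $\pi_n(g)\ra0$. By the law of large numbers, $H_tg(x)-(1-x/n-t)_+\ra0$ uniformly in $x$. Hence $d_{n,\infty}(t)\ra(1-t)_+$.
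\end{ex}

\begin{ex}[General non-reversible chains]
On $\{0,\dots,n-1\}\times\{\pm1\}$, let the first coordinate increase by $1$ modulo $n$ at rate $n$. The sign is resampled uniformly at each passage from $n-1$ to $0$. The stationary distribution is uniform. Let $\mu_n$ be uniform on the states of sign $+1$. Then $\mu_nH_t/\pi_n-1$ equals $\sigma\,\mathbb P(\mathrm{Poisson}(nt)\le x)$ at $(x,\sigma)$. Hence $d_{n,p}(t)\ra(1-t)_+^{1/p}$ for $1<p<\infty$.
\end{ex}

\subsection{Products with birth and death chains}

From now on, $1<p<\infty$ and $p\ne2$. By a \emph{killed chain}, we mean a tridiagonal matrix $Q$ indexed by a finite interval $J\subset\mathbb Z$, together with a positive measure $m$ on $J$, such that $m(x)Q(x,y)=m(y)Q(y,x)$, the entries $Q(x,x\pm1)$ are negative, and the row sums are non-negative and not all zero. The eigenvalues of $Q$ are simple and positive, and $e^{-tQ}$ is a contraction on $\ell^p(m)$. Norms of functions on $J$ are taken in $\ell^p(m)$. The next two lemmas are proved in Appendix \ref{a-killed}.

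\begin{lem}\label{l-res}
Let $Q$ be a killed chain with eigenvalues $\nu_1<\dots<\nu_{|J|}$. Let $g\ge0$ and write $g=\sum_ig_i$ with $Qg_i=\nu_ig_i$. There are irreducible reversible chains on $|J|+1$ states, indexed by large $R$, such that $\lambda_{R,i}\ra\nu_i$ and
\[
 \Big\|\sum_{i\ge1}c_i\,\mu_R(\phi_{R,i})\phi_{R,i}\Big\|_{L^p(\pi_R)}\ra\Big\|\sum_{i\ge1}c_ig_i\Big\|\quad\text{as }R\ra\infty,
\]
uniformly for $(c_i)$ in bounded sets.
\end{lem}

\begin{lem}\label{l-tail}
For each $n\ge1$, there are a killed chain $Q$ and a function $g\ge0$ such that $\|g\|<2$, $\|e^{-2Q}g\|>1/10$ and $g=g'+g''$. Here $g'$ is an eigenvector of norm less than $1/n$, and $g''$ is a combination of eigenvectors with eigenvalues greater than $n$.
\end{lem}

Lemma \ref{l-tail} says that a function made essentially of high frequencies can decay slowly in $L^p$. For signed functions on the hypercube and $p<2$, a phenomenon of this type was found by Heilman and Ivanisvili \cite{HI}, using a different construction. Here the chain may be chosen freely, but $g$ must be non-negative and $p>2$ must be covered as well.

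\begin{proof}[Proof of Theorem \ref{t-weight}(3)]
Dilating $\psi$ multiplies $\lambda_n^\psi(c)$ by a constant, so we may assume that $\psi$ vanishes on $(1,\infty)$. Lemmas \ref{l-res} and \ref{l-tail} give a reversible family $\mathcal F$ with
\[
 d_{n,p}(0)<2,\qquad d_{n,p}(2)>1/10,\qquad\sup_{\lambda<n}V_n^\psi(\lambda)\le\|\psi\|_\infty/n.
\]
By Lemma \ref{l-prod}, the family $\mathcal F[1]$ satisfies $\widetilde T_{n,p}(3)\ra1$ and, for each $c$ and large $n$, $\widetilde\lambda_n^\psi(c)\ge n$. Thus (\ref{eq-P}) holds. Since $\widetilde T_{n,p}(1/10)\ge2$, there is no cutoff.
\end{proof}

Step 2 of the next proof is a discrete version of the fact that $L^p$-multipliers of a Laplacian with drift extend holomorphically. That fact is due to Hebisch, Mauceri and Meda \cite{HMM}, and the idea goes back to Clerc and Stein \cite{ClS}.

\begin{proof}[Proof of Theorem \ref{t-weight}(2)]
\emph{Step 1.} We claim that, for each $B>0$, there is $C_B<\infty$ such that
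\begin{equation}\label{eq-unif}
 \|\psi(Q)g\|\le C_B\|e^{-BQ}g\|
\end{equation}
for all $g\ge0$ and all killed chains $Q$ whose eigenvalues are continuity points of $\psi$. If not, rescaling $g$ and applying Lemma \ref{l-res} gives a reversible family $\mathcal F$ with $d_{n,p}(B)<1/n$ and $V_n^\psi(1)>n$. By Lemma \ref{l-prod}, $\mathcal F[B]$ has a cutoff at time $B$, while $\widetilde\lambda_n^\psi(1)\le1$. This contradicts the hypothesis.

\emph{Step 2.} For $k,\rho>0$, set $a=k(1-2/p)$ and
\begin{equation}\label{eq-D}
\begin{split}
 Dg(x)&=\rho\big[2\cosh k\;g(x)-e^kg(x+1)-e^{-k}g(x-1)\big],\\
 \omega(\xi)&=2\rho(\cosh k-\cos\xi).
\end{split}
\end{equation}
Let $Q_M$ be $D$ on $\{|x|<M\}$ with zero boundary values, and let $m(x)=e^{2kx}$. This is a killed chain with eigenvalues $\omega(\xi_j)$, where $\xi_j=\pi j/(2M)$ and $0<j<2M$. For each $k$, we discard countably many values of $\rho$, so that these eigenvalues are continuity points of $\psi$ for every $M$.

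The isometry $g\mapsto e^{2kx/p}g$ from $\ell^p(m)$ to the unweighted space $\ell^p$ changes the factors $e^{\pm k}$ in (\ref{eq-D}) to $e^{\pm a}$. Since truncated shifts are contractions, $\|e^{-BQ_M}\|\le e^{-B\omega(ia)}$. Under the same isometry, $\psi(Q_M)$ has the kernel
\[
 \frac{e^{a(y-x)}}{2M}\sum_{j=1}^{2M-1}\psi(\omega(\xi_j))\big[\cos(\xi_j(x-y))-(-1)^j\cos(\xi_j(x+y))\big].
\]
The alternating part is a difference of two Riemann sums of the same integral. So the kernel tends to $e^{a(y-x)}\beta(x-y)$ as $M\ra\infty$, where $\beta$ is the even sequence of Fourier coefficients of $\psi\circ\omega$.

Split a finitely supported complex function into four non-negative parts, and use (\ref{eq-unif}) and Fatou's lemma. This shows that convolution with $e^{-ax}\beta(x)$ has norm at most
\[
 N=4C_Be^{-B\omega(ia)}
\]
on $\ell^p(\mathbb Z)$. By duality and the Riesz--Thorin theorem, the same bound holds on $\ell^2(\mathbb Z)$. Hence both sequences $e^{\pm ax}\beta(x)$ are Fourier coefficients of functions bounded by $N$. It follows that $\Psi(\xi)=\sum_x\beta(x)e^{ix\xi}$ is holomorphic in $|\Im\xi|<|a|$. The maximum principle, applied to its Fej\'er means, gives $|\Psi|\le N$ there. As $\Psi$ is even and $2\pi$-periodic, $\Psi=F\circ\omega$ for a holomorphic function $F$ on the open elliptic disc
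\[
 E=\omega(\{|\Im\xi|<|a|\})\subset\{\Re z>0\}.
\]
We have $|F|\le N$ on $E$, and $F=\psi$ almost everywhere on the segment $\omega(\mathbb R)$.

\emph{Step 3.} As $k$ and $\rho$ vary, the interiors of these segments cover $(0,\infty)$. Thus $\psi$ agrees almost everywhere with a real analytic function $\psi_0$, and each $F$ equals $\psi_0$ on $E\cap\mathbb R$. The intersection of two sets $E$ is convex and symmetric about $\mathbb R$. The functions $F$ therefore define a single holomorphic extension of $\psi_0$ to the union of these sets.

Let $z=re^{i\phi}$ with $r>0$ and $|\phi|<\varphi_p$. Let $k\ra0$ and $\rho k^2\ra\rho_0=r/(2\cos\phi)$. Then $\omega(k\zeta)\ra\rho_0(1+\zeta^2)$ locally uniformly. The limit takes the value $z$ at $\zeta=e^{i\phi}$, which lies in the strip $|\Im\zeta|<|1-2/p|$. By Hurwitz's theorem, $z\in E$ for small $k$. Moreover, $\omega(ia)\ra\rho_0\cos^2\varphi_p$ and $\rho_0\ge r/2$. Hence
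\[
 |\psi_0(z)|\le4C_B\exp\big(-\tfrac12B|z|\cos^2\varphi_p\big).
\]
Since $B$ is arbitrary, $\psi_0\in\mathcal H(\varphi_p)$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{l-back}}\label{a-back}

Put $v=1+\tau(c)/s$. Since $\|e^{usA}G_sf\|\le\|e^{(u+1)sA}G_sf\|$, it suffices to prove that
\begin{equation}\label{eq-back}
 \|e^{usA}G_sf\|\le\exp(b_1e^{u+v}),\quad\forall u\ge1.
\end{equation}
Write $s=s_1+s_2$ with $s_1=sv/(u+v)$ and $s_2=su/(u+v)$. The beta integral
\[
 \int_0^1x^{s_1z}(1-x)^{s_2z}dx=\frac{\Gamma(1+s_1z)\Gamma(1+s_2z)}{(1+sz)\Gamma(1+sz)}
\]
gives $G_s=WG_{s_2}G_{s_1}$, where
\[
 W=\int_0^1(I+sA)e^{-t(x)A}dx,\qquad t(x)=-s_1\log x-s_2\log(1-x).
\]
Note that $t(x)\ge s_1(1-x)+s_2x\ge s/(u+v)$. Cauchy's estimate on the disc of center $t$ and radius $t\sin\theta$ gives $\|Ae^{-tA}\|\le1/(t\sin\theta)$. Thus
\[
 \|W\|\le1+\frac{u+v}{\sin\theta}\le\exp\big(e^{u+v}/\sin\theta\big).
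\]
Since $us=(u+v)s_2$, Lemma \ref{l-hankel} yields
\[
 \|e^{usA}G_{s_2}\|\le2\exp(be^{u+v})\le\exp\big((b+1)e^{u+v}\big).
\]
Finally, $1/s_1\ge\lambda(c)$ and $\tau(c)/s_1\le vs/s_1=u+v$. The definition of $\tau(c)$ then gives
\[
 \|G_{s_1}f\|=V(1/s_1)\le\exp(e^{u+v}).
\]
Multiplying the last three bounds proves (\ref{eq-back}).\qed

\section{Techniques for killed chains}\label{a-killed}

\begin{proof}[Proof of Lemma \ref{l-res}]
Let $q(x)$ be the row sums of $Q$, and adjoin a state $o$ to $J$. The chain jumps from $x$ to $y$ in $J$ at rate $-Q(x,y)$, from $x$ to $o$ at rate $q(x)$, and from $o$ to $x$ at rate $m(x)q(x)/R$. With $Z=R+m(J)$, it is reversible for the probability $\pi_R$ equal to $m/Z$ on $J$ and to $R/Z$ at $o$. Extend $g$ and the $g_i$ by $0$ at $o$, and set
\[
 \mu_R=\big[1+Z^{1/p}(g-\pi_R(g))\big]\pi_R.
\]
This is a probability for large $R$, because $g\ge0$ and $Z^{1/p}\pi_R(g)\ra0$.

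As $R\ra\infty$, the matrix $-L_R$ converges to one whose row at $o$ is zero and whose block on $J$ is $Q$. The limit has simple eigenvalues $0,\nu_1,\dots,\nu_{|J|}$, so the eigenvalues and eigenprojections converge. Thus $\lambda_{R,i}\ra\nu_i$, and the $i$th eigencomponent $g_{R,i}$ of $g$ tends to $g_i$ for $i\ge1$. Since $\pi_R(g_{R,i})=0$, we also have $g_{R,i}(o)=O(1/R)$. The conclusion follows from $p>1$ and the identities
\[
 \mu_R(\phi_{R,i})\phi_{R,i}=Z^{1/p}g_{R,i},\qquad
 \|Z^{1/p}h\|_{L^p(\pi_R)}^p=\sum_{x\in J}|h(x)|^pm(x)+R|h(o)|^p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{l-tail}]
Choose $k$ with the sign of $p-2$ and with $\coth^2(k/2)>n$. Define $D$ and $\omega$ by (\ref{eq-D}), with $\rho=1/(2\cosh k-2)$. Then $\omega(0)=1$ and $\omega(\pi)=\coth^2(k/2)>n$. Fix $0<a<k(1-2/p)$ and note that $a<|k|$. For $x\ge0$, put
\[
 u_\xi(x)=e^{-kx}\frac{\sin(\xi x)}\xi,\qquad u_0(x)=xe^{-kx},\qquad w=u_{ia},\qquad\nu=\omega(ia)>0.
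\]
Then $u_\xi(0)=0$, $Du_\xi=\omega(\xi)u_\xi$, and $0<u_0\le w$ on $\{x\ge1\}$. The choice of $a$ gives $\sum_xw(x)^pe^{2kx}<\infty$.

Define $Q_M$ on $\{1,\dots,M\}$ by $Q_Mg(x)=Dg(x)$ for $x<M$, with $g(0)=0$, and
\[
 Q_Mg(M)=\nu\big[g(M)-g(M-1)\big]+\nu\,\frac{w(M-1)}{w(M)}\,g(M).
\]
This is a killed chain, with $m(x)=e^{2kx}$ for $x<M$ and $m(M)=\rho e^{k(2M-1)}/\nu$. It satisfies $Q_Mw=\nu w$. As $M\ra\infty$, the norm $\|w\|$ stays bounded and $\|u_0\|$ tends to some $\ell>0$. The function $Q_Mu_0-u_0$ is supported at $M$, where it is $O(w(M))$, so its norm tends to $0$. By Duhamel's formula,
\begin{equation}\label{eq-approx}
 \|e^{-2Q_M}u_0-e^{-2}u_0\|\ra0.
\end{equation}

Let $I\subset(0,\pi)$ be an open interval on which $\omega>n$. The map $\xi\mapsto(u_\xi(x)/w(x))_{x\ge1}$ is holomorphic from $\{|\Im\xi|<a\}$ to $\ell^\infty$, because its coordinates are holomorphic and decay exponentially in $x$, locally uniformly in $\xi$. A continuous linear functional that annihilates $u_\xi/w$ for all $\xi\in I$ therefore annihilates $u_0/w$. By the Hahn--Banach theorem, for each $\eta>0$, there are finitely many $\xi_j\in I$ and $c_j\in\mathbb R$ such that
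\begin{equation}\label{eq-HB}
 \sup_{x\ge1}\frac{\big|\sum_jc_ju_{\xi_j}(x)-u_0(x)\big|}{w(x)}<\eta.
\end{equation}

The eigenvalues of $Q_M$ interlace those of its block on $\{1,\dots,M-1\}$, which are $\omega(\pi l/M)$ for $0<l<M$. For large $M$, we may thus move each $\xi_j$ by $O(1/M)$ within $I$, so that $\omega(\xi_j)$ is an eigenvalue of $Q_M$ and (\ref{eq-HB}) still holds. The first $M-1$ rows of the eigenvalue equation force the corresponding eigenvector to be a multiple of $u_{\xi_j}$. Set
\[
 g'=\eta w/\ell,\qquad g''=\sum_jc_ju_{\xi_j}/\ell,\qquad g=g'+g''.
\]
By (\ref{eq-HB}), $u_0\le\ell g\le u_0+2\eta w$, and in particular $g\ge0$. Since $e^{-2}>1/10$, all the required bounds follow from (\ref{eq-approx}) by taking first $\eta$ small and then $M$ large.
\end{proof}

\end{document}
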